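\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm,top=22mm,bottom=22mm]{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\cl}{\operatorname{cl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title{\bfseries Scott sobriety of core-compact dcpos without meet-continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine when a core-compact dcpo is Scott sober. Recently, He proved that locally compact meet-continuous dcpos are Scott sober, and then showed that meet-continuity cannot simply be omitted. We replace it by conditions that are both necessary and sufficient. A core-compact dcpo is Scott sober if and only if its principal ideals are sober, if and only if it is $\omega$-well-filtered, if and only if its irreducible Scott closed sets are Baire spaces. We deduce that He's theorem remains true when meet-continuity fails on a countable set, on a well-founded set, or on a union of two such sets. We also prove that a core-compact dcpo is Scott sober if every decreasing sequence with a lower bound has an infimum. In particular, every coherent core-compact dcpo is Scott sober. This removes meet-continuity from a theorem of He and Zhang.
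\end{abstract}

\section{Introduction}\label{sec:intro}

A sober space can be recovered from its lattice of open sets. For the Scott space of a dcpo, sobriety means that each irreducible Scott closed set has a greatest element. Continuous and quasicontinuous dcpos have this property (\cite{domains}), whereas Johnstone's dcpo and Isbell's complete lattice do not (\cite{johnstone,isbell}). Lawson, Wu and Xi proved that core-compact well-filtered spaces are sober (\cite{lwx}). Xu and Zhao asked whether, for Scott spaces of dcpos, local compactness alone is enough (\cite[Question~3.14]{xuzhao}).

Several partial answers appeared in 2026. He, Dong and Wang settled the countable case (\cite{hdw}). He and Zhang proved sobriety for locally compact dcpos that are second countable, and for those that are both meet-continuous and coherent (\cite{hz}). He removed coherence from the latter result (\cite{he1}). Xu and Ji obtained sobriety for core-compact meet-continuous dcpos whose principal ideals are complete lattices (\cite{xuji}).

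The general answer is negative. An example of Chen, described in \cite{he1,he2}, is meet-continuous and core-compact but neither locally compact nor sober. Most recently, He constructed a locally compact dcpo that is not Scott sober (\cite{he2}). The same paper proves sobriety of a locally compact dcpo when each nonempty relatively open subset of a closed set contains a countable set whose upper closure has nonempty relative interior. These results leave the following question.

\medskip
\noindent{\bf What exactly must be added to local compactness to obtain Scott sobriety?}
\medskip

Theorem~\ref{thm:criterion} answers it, with core-compactness in place of local compactness. The obstruction to sobriety is always countable, and it always occurs below a single point. Precisely, a core-compact dcpo is Scott sober as soon as every irreducible closed set with an upper bound is a Baire space. Hence sobriety is equivalent to $\omega$-well-filteredness, and also to sobriety of the principal ideals. For Scott spaces this strengthens the theorem of Lawson, Wu and Xi. The Baire property as a test for sobriety goes back to Hofmann in the second countable case (\cite{hofmann}), and first countable $\omega$-well-filtered $d$-spaces are known to be sober (\cite{xsxz}). We make no countability assumption. Example~\ref{ex:omega} shows that the criterion is special to the Scott topology.

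We give two applications. Theorem~\ref{thm:exception} extends the main theorem of \cite{he1} to locally compact dcpos in which meet-continuity fails on the union of a countable set and a well-founded set. Theorem~\ref{thm:inf} shows that a core-compact dcpo is Scott sober if each decreasing sequence with a lower bound has an infimum. This covers coherent dcpos and dcpos whose principal ideals are complete lattices. Thus meet-continuity can be deleted from the result of He and Zhang on coherent dcpos, and from the result of Xu and Ji just mentioned.

Our proof builds on three ideas of He and Zhang in \cite{hz}: a subsequence lemma, a triangular array with decreasing columns, and a dense directed set of points obtained from minimal closed sets. The successive refinement of finite lists follows \cite[Lemma~5.8]{he1}. In the array arguments of those papers, meet-continuity makes the sets $\up(U\cap\dn x)$ open, so that irreducibility applies to them. Here these sets need not be open. The new steps that replace openness are a partition into finitely many linked sets (Lemma~\ref{lem:link}), a finite descent (Lemma~\ref{lem:cover}), and a prime filter of upper sets that takes the role of the nonempty open sets (Lemma~\ref{lem:large}). He's theorem itself is used only in Section~\ref{sec:mc}.

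\section{Preliminaries}\label{sec:prelim}

We follow \cite{domains}. A dcpo $P$ always carries its Scott topology $\sigma(P)$, and topological terms applied to $P$ refer to the space $\Sigma P=(P,\sigma(P))$. Sequences are indexed by the nonnegative integers unless stated otherwise. A subset of $P$ is \emph{well-founded} if it contains no infinite strictly decreasing sequence.

For open sets $V$ and $U$, we write $V\ll U$ for the way-below relation of $\sigma(P)$. It holds precisely when every filtered family of closed sets, each meeting $V$, has an intersection that meets $U$. The dcpo $P$ is \emph{core-compact} if whenever $x\in U\in\sigma(P)$, there is an open $V$ with $x\in V\ll U$. In that case $\ll$ interpolates: $V\ll U$ implies $V\ll W\ll U$ for some open $W$. Locally compact spaces are core-compact, and the converse holds for sober spaces.

A space is \emph{coherent} if the intersection of any two compact saturated sets is compact. It is \emph{$\omega$-well-filtered} if every open set containing the intersection of a decreasing sequence of compact saturated sets contains a term of the sequence. Sober spaces have the latter property by the Hofmann--Mislove theorem. In an irreducible space all nonempty open sets are dense. Such a space is therefore a \emph{Baire space} exactly when every sequence of nonempty open sets has a common point.

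We use the following standard facts without comment. A closed or open subset $X$ of $P$ is a dcpo with the same directed suprema, and $\sigma(X)$ is the subspace topology. It inherits core-compactness and local compactness from $P$. A nonempty open subset $X$ of an irreducible dcpo $P$ is irreducible and dense, so a greatest element of $X$ is also greatest in $P$. Finally, the supremum of a dense directed subset of $P$ is the greatest element of $P$.

The next lemma is \cite[Lemma~4.1]{hz}, and its argument comes from \cite{hdw}. We include the proof because everything below depends on it.

\begin{lemma}\label{lem:sub}
Let $P$ be a dcpo and $V\ll U$ in $\sigma(P)$. For each sequence $(a_n)$ in $V$, some $u\in U$ satisfies $u\le a_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Suppose not, and consider the lower sets $C_m=(P\setminus U)\cup\bigcup_{n\ge m}\dn a_n$. Let $D\subseteq C_m$ be directed with $\bigvee D\in U$, and choose $d\in D\cap U$. The cofinal subset $D\cap\up d$ lies in the union of the finitely many sets $\dn a_n$ with $n\ge m$ and $d\le a_n$. This union is closed, so $\bigvee D\in C_m$. Hence each $C_m$ is closed. The sets $C_m$ decrease and meet $V$, but their intersection is $P\setminus U$. This contradicts $V\ll U$.
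\end{proof}

\begin{corollary}\label{cor:sub}
Let $P$ be a dcpo.
\begin{enumerate}
\item If $A\subseteq V\ll U$, then $A\subseteq\bigcup_{e\in E}\up(\dn e\cap U)$ for some finite $E\subseteq A$.
\item If $P$ is core-compact, then every decreasing sequence of dense lower sets has a dense intersection \textup{(\cite[Lemma~4.2]{hz})}.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Otherwise choose $a_n\in A\setminus\bigcup_{i<n}\up(\dn a_i\cap U)$ recursively. No point of $U$ is below two terms of this sequence, contrary to Lemma~\ref{lem:sub}.

(2) Let $(A_n)$ be such a sequence and $U$ a nonempty open set. Choose a nonempty open $V\ll U$ and points $a_n\in A_n\cap V$. The point $u$ given by Lemma~\ref{lem:sub} belongs to $U$ and to every $A_n$.
\end{proof}

The following is a version of the usual minimal closed set argument (compare \cite{hk,hz}).

\begin{lemma}\label{lem:min}
Let $(C_k)$ be a decreasing sequence of closed subsets of a dcpo $P$, and let $U_k$ be open sets with $U_{k+1}\ll U_k$. Suppose that each $H_k=C_k\cap U_k$ is nonempty. Then there is a minimal closed set $B$ meeting every $H_k$. It is irreducible and contained in every $C_k$. Each open set meeting $B$ contains $B\cap U_k$ for some $k$.
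\end{lemma}

\begin{proof}
The set $P$ meets every $H_k$. Let $(B_i)$ be a nonempty chain of closed sets with this property. For fixed $k$, all the sets $B_i\cap C_k$ meet $U_{k+1}$, so their intersection meets $U_k$. Thus $\bigcap_iB_i$ meets every $H_k$, and Zorn's lemma gives $B$.

Since the sets $H_l$ decrease, $B\cap C_k$ meets all of them. By minimality, $B\subseteq C_k$. If an open set $O$ meets $B$, then $B\setminus O$ misses some $H_k$, and so $B\cap U_k=B\cap H_k\subseteq O$. The sets $B\cap U_k$ are nonempty and decreasing. Hence $B$ is irreducible.
\end{proof}

\section{A triangular array in an arbitrary core-compact dcpo}\label{sec:array}

Throughout this section, $P$ is a core-compact dcpo. For an open set $U$, call a subset of $P$ \emph{$U$-linked} if any two of its points have a common lower bound in $U$. If $R$ is $U$-linked, then so is $\up R$.

\begin{lemma}\label{lem:link}
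If $V\ll U$, then $V$ is a finite union of $U$-linked sets.
\end{lemma}

\begin{proof}
Choose $W$ with $V\ll W\ll U$. For finite $s\subseteq P$, put
\[
R_s=\{y\in P: s\cup\{y\}\text{ has a lower bound in }W\}.
\]
Suppose that the assertion fails. We choose $a_n,b_n\in V$ recursively. The sets $R_s$ with $s\subseteq\{a_i:i<n\}$ divide $V$ into finitely many classes, and one class is not $U$-linked. Take $a_n,b_n$ in that class with no common lower bound in $U$. Thus
\begin{equation}\label{eq:type}
a_n\in R_s\iff b_n\in R_s\qquad(s\subseteq\{a_i:i<n\}).
\end{equation}

By Lemma~\ref{lem:sub}, there are indices $n_0<n_1<\cdots$ such that all the $a_{n_i}$ have a common lower bound in $W$. Put $s_i=\{a_{n_l}:l<i\}$. Then $a_{n_i}\in R_{s_i}$, so $b_{n_i}\in R_{s_i}$ by \eqref{eq:type}. Choose a lower bound $w_i\in W$ of $s_i\cup\{b_{n_i}\}$. Applying Lemma~\ref{lem:sub} to $W\ll U$, we find $u\in U$ and $i<l$ with $u\le w_i$ and $u\le w_l$. Now $u\le w_i\le b_{n_i}$ and $u\le w_l\le a_{n_i}$, a contradiction.
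\end{proof}

\begin{definition}
A \emph{cell} is a triple $\gamma=(c,V,U)$, where $V,U\in\sigma(P)$ and $c\in V\ll U$. Its \emph{top} is $c$. Its \emph{core} and \emph{hull} are
\[
G(\gamma)=\dn c\cap V,\qquad H(\gamma)=\dn c\cap U.
\]
A cell $\gamma'=(c',V',U')$ \emph{refines} $\gamma$ if $c'\le c$, $U'\ll U$, and $H(\gamma')$ is $U$-linked. A \emph{ladder} is a list of cells $(\gamma_0,\ldots,\gamma_k)$ with $H(\gamma_{j+1})\subseteq\up G(\gamma_j)$ for all $j<k$.
\end{definition}

If $\gamma'$ refines $\gamma$, then $H(\gamma')\subseteq H(\gamma)$, and any two points of $H(\gamma')$ have a common lower bound in $H(\gamma)$.

\begin{lemma}\label{lem:cover}
Let $\gamma$ be a cell, let $A\subseteq G(\gamma)$, and let $\mathcal Q$ be a finite family of upper sets covering $H(\gamma)$. There is a finite set $\mathcal S$ of cells refining $\gamma$ such that
\begin{enumerate}
\item each cell of $\mathcal S$ has its top in $\dn A$ and its hull inside one member of $\mathcal Q$;
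\item $A\subseteq\bigcup_{\gamma'\in\mathcal S}\up G(\gamma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma=(c,V,U)$ and choose $W$ with $V\ll W\ll U$. By Lemma~\ref{lem:link}, finitely many $U$-linked upper sets cover $W$. Intersect them with the members of $\mathcal Q$. This gives a finite cover $\mathcal R$ of $\dn c\cap W$ by $U$-linked upper sets, each contained in a member of $\mathcal Q$. Put $m=|\mathcal R|$ and interpolate
\[
V=W_0\ll W_1\ll\cdots\ll W_{2m}=W.
\]
For $0\le i<m$, define
\[
S_i=\{x\in\dn A\cap W_{2i}:\ \dn x\cap W_{2i+2}\subseteq R\text{ for some }R\in\mathcal R\}.
\]

We claim that $A\subseteq\bigcup_{i<m}\up S_i$. Suppose that $a\in A$ lies above no point of any $S_i$. We construct $a_i\in\dn a\cap W_{2i}$, for $0\le i\le m$, belonging to at most $m-i$ members of $\mathcal R$. Start with $a_0=a$. Given $a_i$ with $i<m$, choose $R\in\mathcal R$ containing $a_i$. As $a_i\notin S_i$, there is
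\[
a_{i+1}\in(\dn a_i\cap W_{2i+2})\setminus R.
\]
The members of $\mathcal R$ are upper sets, so $a_{i+1}$ belongs to strictly fewer of them than $a_i$ does. In the end $a_m\in\dn c\cap W$ belongs to none, which is impossible. This proves the claim.

By Corollary~\ref{cor:sub}(1), there are finite sets $E_i\subseteq S_i$ with
\[
S_i\subseteq\bigcup_{e\in E_i}\up(\dn e\cap W_{2i+1}).
\]
Let $\mathcal S$ consist of the cells $(e,W_{2i+1},W_{2i+2})$ with $i<m$ and $e\in E_i$. Each has its top in $\dn A\subseteq\dn c$ and its hull inside a member of $\mathcal R$. Also $W_{2i+2}\subseteq W\ll U$. Hence these cells refine $\gamma$ and satisfy (1). The claim gives (2).
\end{proof}

\begin{lemma}\label{lem:ladder}
Let $(\gamma_0,\ldots,\gamma_k)$ be a ladder with tops $c_0,\ldots,c_k$. There are finitely many ladders $(\gamma'_0,\ldots,\gamma'_k)$ such that
\begin{enumerate}
\item in each of them, $\gamma'_j$ refines $\gamma_j$ for $j\le k$, and the top of $\gamma'_j$ is below $c_{j+1}$ for $j<k$;
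\item the sets $\up G(\gamma'_k)$ together cover $\up G(\gamma_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_j=G(\gamma_j)\cap\dn c_{j+1}$ for $j<k$, and $A_k=G(\gamma_k)$. Every point of $H(\gamma_{j+1})$ is below $c_{j+1}$ and above a point of $G(\gamma_j)$. Therefore $H(\gamma_{j+1})\subseteq\up A_j$.

Apply Lemma~\ref{lem:cover} to $\gamma_0$, $A_0$ and $\mathcal Q=\{P\}$, and call the result $\mathcal S_0$. Suppose that $\mathcal S_j$ has been obtained and $j<k$. The finite family $\{\up G(\gamma'):\gamma'\in\mathcal S_j\}$ covers $\up A_j$, hence covers $H(\gamma_{j+1})$. Apply Lemma~\ref{lem:cover} to $\gamma_{j+1}$, $A_{j+1}$ and this family to obtain $\mathcal S_{j+1}$.

For each $\gamma'_{j+1}\in\mathcal S_{j+1}$ there is $\gamma'_j\in\mathcal S_j$ with $H(\gamma'_{j+1})\subseteq\up G(\gamma'_j)$. Thus each member of $\mathcal S_k$ ends a ladder with $\gamma'_j\in\mathcal S_j$ for all $j$. These ladders satisfy (1) and (2).
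\end{proof}

For the rest of the section, assume that $P$ is irreducible, and fix a dense lower set $D\subseteq P$. By Zorn's lemma, there is a maximal family $\mathcal L$ of dense lower sets that contains $P$ and $D$ and is closed under finite intersections. Call an upper set $Q$ \emph{large} if
\[
A\cap O\subseteq Q\quad\text{for some }A\in\mathcal L\text{ and some nonempty }O\in\sigma(P).
\]
Large sets are nonempty, and nonempty open sets are large. An upper set containing a large set is large. By irreducibility, the intersection of two large sets is large.

\begin{lemma}\label{lem:large}
The large sets have the following properties.
\begin{enumerate}
\item If an upper set $Q$ is not large, then $P\setminus Q\in\mathcal L$.
\item If a finite union of upper sets is large, then one of these sets is large.
\item For each large $Q$ there is a cell $\gamma$ such that $H(\gamma)\subseteq Q\cap D$ and $\up G(\gamma)$ is large.
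\end{enumerate}
\end{lemma}

\begin{proof}
(1) For every $A\in\mathcal L$, the lower set $A\setminus Q$ meets every nonempty open set. So $\mathcal L\cup\{A\setminus Q:A\in\mathcal L\}$ consists of dense lower sets and is closed under finite intersections. By maximality it equals $\mathcal L$.

(2) If none of the sets is large, then the complement of their union belongs to $\mathcal L$ by (1). It therefore meets $A\cap O$ for every $A\in\mathcal L$ and every nonempty open $O$. Hence the union is not large.

(3) Take $A\in\mathcal L$ and a nonempty open $O$ with $A\cap O\subseteq Q$. We may assume that $A\subseteq D$. Choose nonempty open sets $W\ll V\ll O$. By Corollary~\ref{cor:sub}(1), there is a finite $E\subseteq A\cap W$ with
\[
A\cap W\subseteq\bigcup_{e\in E}\up(\dn e\cap V).
\]
By (2), the set $\up(\dn e\cap V)$ is large for some $e\in E$. Since $A$ is lower, the cell $(e,V,O)$ has its hull in $A\cap O\subseteq Q\cap D$.
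\end{proof}

\begin{proposition}\label{prop:array}
For every sequence $(Q_j)$ of large sets, there are cells $\gamma_j^k=(c_j^k,V_j^k,U_j^k)$, $0\le j\le k$, whose hulls $H_j^k$ satisfy the following conditions.
\begin{enumerate}
\item[\textup{(A1)}] $H_j^j\subseteq Q_j\cap D$.
\item[\textup{(A2)}] $\gamma_j^{k+1}$ refines $\gamma_j^k$.
\item[\textup{(A3)}] $H_{j+1}^k\subseteq\up H_j^k$ and $c_j^{k+1}\le c_{j+1}^k$ for $j<k$.
\item[\textup{(A4)}] $\up H_j^k$ is large.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct the rows $(\gamma_0^k,\ldots,\gamma_k^k)$ so that each row is a ladder and $\up G(\gamma_k^k)$ is large. This ensures (A4) and the first part of (A3).

Lemma~\ref{lem:large}(3), applied to $Q_0$, gives $\gamma_0^0$. Suppose that row $k$ has been constructed. By Lemma~\ref{lem:large}(2), one of the ladders supplied for it by Lemma~\ref{lem:ladder}, say $(\gamma_0^{k+1},\ldots,\gamma_k^{k+1})$, has $\up G(\gamma_k^{k+1})$ large. This choice gives (A2) and the second part of (A3). Now apply Lemma~\ref{lem:large}(3) to the large set $Q_{k+1}\cap\up G(\gamma_k^{k+1})$. The resulting cell $\gamma_{k+1}^{k+1}$ extends the ladder, satisfies (A1), and has $\up G(\gamma_{k+1}^{k+1})$ large.
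\end{proof}

\section{A necessary and sufficient condition for a core-compact dcpo to be Scott sober}\label{sec:criterion}

Call $x\in P$ a \emph{Baire point} if every irreducible closed subset of $\dn x$ is a Baire space. The Baire points form a lower set. If $\dn x$ is sober, then $x$ is a Baire point, because the greatest element of an irreducible closed set lies in all of its nonempty open subsets.

\begin{lemma}\label{lem:limit}
Let $P$ be a core-compact dcpo, and let $\gamma^k=(c^k,V^k,U^k)$ be a sequence of cells with hulls $H^k$. Suppose that each $\gamma^{k+1}$ refines $\gamma^k$ and that $c^0$ is a Baire point. Then there is $p\in\bigcap_kH^k$ with
\[
\up p=\bigcap_k\up H^k.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:min} with $C_k=\dn c^k$ and $U_k=U^k$. The resulting set $B$ is an irreducible closed subset of $\dn c^0$, so it is a Baire space. It meets each $U^k$, and we may choose $p\in B\cap\bigcap_kU^k$. As $B\subseteq\dn c^k$, we have $p\in H^k$ for all $k$. Minimality gives $B=\dn p$.

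Clearly $\up p\subseteq\bigcap_k\up H^k$. Conversely, let $y$ belong to this intersection and fix $k$. Choose $h\in H^{k+1}$ below $y$. The points $p,h\in H^{k+1}$ have a common lower bound in $H^k$. Thus the closed subset $\dn p\cap\dn y$ of $B$ meets every $H^k$. By minimality it equals $B$, and so $p\le y$.
\end{proof}

\begin{theorem}\label{thm:dense}
Let $F$ be an irreducible closed subset of a core-compact dcpo $P$. If the Baire points belonging to $F$ are dense in $F$, then $F$ has a greatest element.
\end{theorem}

\begin{proof}
We may assume that $F=P$. Let $D$ be the set of Baire points, and define large sets from $D$ as in Section~\ref{sec:array}. Put
\[
T=\{p\in P:\ \up p\text{ is an intersection of countably many large sets}\}.
\]

We claim that $T$ meets $\bigcap_jQ_j$ for every sequence $(Q_j)$ of large sets. Take the array of Proposition~\ref{prop:array}. By (A1), each $c_j^j$ is a Baire point. By (A2) and Lemma~\ref{lem:limit}, there are points
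\[
p_j\in\bigcap_{k\ge j}H_j^k\qquad\text{with}\qquad\up p_j=\bigcap_{k\ge j}\up H_j^k.
\]
For $k>j$, condition (A3) gives $p_{j+1}\in H_{j+1}^k\subseteq\up H_j^k$. Since the sets $H_j^k$ decrease with $k$, it follows that $p_j\le p_{j+1}$. Put $p=\bigvee_jp_j$. Each $Q_j$ is an upper set containing $p_j$, so $p\in\bigcap_jQ_j$. Moreover,
\[
\up p=\bigcap_j\up p_j=\bigcap_j\bigcap_{k\ge j}\up H_j^k.
\]
Hence $p\in T$ by (A4), and the claim follows.

Nonempty open sets are large, so the claim shows that $T$ is dense. For $a,b\in T$, the set $\up a\cap\up b$ is an intersection of countably many large sets. By the claim it meets $T$. Thus $T$ is directed, and $\bigvee T$ is the greatest element of $P$.
\end{proof}

\begin{theorem}\label{thm:criterion}
For a core-compact dcpo $P$, the following conditions are equivalent.
\begin{enumerate}
\item $\Sigma P$ is sober.
\item $\Sigma P$ is $\omega$-well-filtered.
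\item Every irreducible closed subset of $P$ is a Baire space.
\item Every principal ideal of $P$ is Scott sober.
\item Every irreducible closed subset of $P$ with an upper bound in $P$ is a Baire space.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (1)$\Rightarrow$(4) are standard, and both (3) and (4) imply (5). Condition (5) says that all points are Baire points. Hence (5)$\Rightarrow$(1) follows from Theorem~\ref{thm:dense}.

For (2)$\Rightarrow$(3) we use a known argument with tails of a sequence (compare \cite{xsxz}). Let $F$ be irreducible and closed, and let $(O_k)$ be a sequence of open sets meeting $F$. By irreducibility and core-compactness, there are open sets $U_k\subseteq O_k$ meeting $F$ with $U_{k+1}\ll U_k$. Apply Lemma~\ref{lem:min} with $C_k=F$ to obtain $B\subseteq F$, and choose $x_k\in B\cap U_k$. An open set containing one term of $(x_k)$ meets $B$, so it contains all but finitely many terms. Consequently,
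\[
K_k=\up\{x_l:l\ge k\}\subseteq U_k
\]
is compact and saturated. These sets decrease, and none is contained in $P\setminus B$. By (2), their intersection meets $B$. Thus $F\cap\bigcap_kO_k\ne\varnothing$.
\end{proof}

Core-compactness cannot be omitted. Isbell's lattice is well-filtered (\cite{xilawson}) but not sober, and Johnstone's non-sober dcpo has sober principal ideals. Nor does the theorem extend from Scott spaces to arbitrary $d$-spaces.

\begin{example}\label{ex:omega}
Let $X$ be the set $\omega_1$, and take as closed sets $X$ and the subsets that are compact in the order topology. Then $X$ is $T_1$, hence a $d$-space whose principal ideals are singletons. Every nonempty open set contains a final segment of $\omega_1$. Thus $X$ is irreducible and not sober.

Each interval $[0,\alpha]$ is closed in $X$ and carries its order topology. It follows that the compact subsets of $X$ are exactly the sets closed in the order topology. Hence $X$ is coherent. It is $\omega$-well-filtered because the ordinal space $\omega_1$ is countably compact. Finally, the unions of a bounded order-clopen set with a final segment $(\beta,\omega_1)$ form a base of compact open sets. So $X$ is locally compact.
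\end{example}

\section{Every locally compact dcpo that is meet-continuous off a countable set is Scott sober}\label{sec:mc}

A dcpo $P$ is \emph{meet-continuous at $x$} if $x\in\cl(\dn x\cap\dn E)$ for each directed set $E$ with $x\le\bigvee E$. Let $N(P)$ be the set of points at which this fails. Thus $P$ is meet-continuous exactly when $N(P)=\varnothing$. We use the following result.

\begin{theorem}[He, {\cite[Theorem~5.15]{he1}}]\label{thm:he}
If $P$ is a locally compact dcpo and $N(P)=\varnothing$, then $\Sigma P$ is sober.
\end{theorem}

\begin{lemma}\label{lem:local}
If $X=F\cap U$, where $F$ is closed and $U$ is open in a dcpo $P$, then $N(X)\subseteq N(P)\cap X$.
\end{lemma}

\begin{proof}
Let $x\in X\setminus N(P)$, and let $E\subseteq X$ be directed with $x\le\bigvee E$. Since $U$ is an open neighbourhood of $x$, we have $x\in\cl(\dn x\cap\dn E\cap U)$. Since $F$ is lower, $\dn x\cap\dn E\cap U=\dn_Xx\cap\dn_XE$. The Scott topology of $X$ is the subspace topology, so $x\notin N(X)$.
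\end{proof}

\begin{proposition}\label{prop:countable}
Let $P$ be an irreducible locally compact dcpo. If $N(P)$ is countable, then $P$ has a greatest element.
\end{proposition}

\begin{proof}
Define $\mathcal L$ and the large sets as in Section~\ref{sec:array}, with $D=P$. Put
\[
T_0=\{x\in P:\up x\text{ is large}\}.
\]
If $T_0$ meets every large set, then it is dense. It is also directed, since $\up a\cap\up b$ is large for $a,b\in T_0$. In this case $\bigvee T_0$ is the greatest element.

Otherwise there are $A\in\mathcal L$ and a nonempty open $O$ with $A\cap O\cap T_0=\varnothing$. Put $M=N(P)\cap A\cap O$. For each $n\in M$, Lemma~\ref{lem:large}(1) gives $P\setminus\up n\in\mathcal L$. As $M$ is countable, $A\setminus\up M$ is the intersection of a decreasing sequence of members of $\mathcal L$. It is dense by Corollary~\ref{cor:sub}(2).

Let $x\in(A\setminus\up M)\cap O$. The set $\dn x\cap O$ is contained in $A\cap O$ and misses $M$. Hence it misses $N(P)$. By Lemma~\ref{lem:local}, it is a meet-continuous locally compact dcpo, and it is sober by Theorem~\ref{thm:he}. This set is the principal ideal of $x$ in the dcpo $O$. Therefore the Baire points of $O$ are dense in $O$. By Theorem~\ref{thm:dense}, $O$ has a greatest element, which is also greatest in $P$.
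\end{proof}

\begin{theorem}\label{thm:exception}
Let $P$ be a locally compact dcpo. Suppose that for each $x\in P$, the set $N(P)\cap\dn x$ is the union of a countable set and a well-founded set. Then $\Sigma P$ is sober.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:criterion}, it suffices to treat the principal ideals. In view of Lemma~\ref{lem:local}, we may therefore assume that $N(P)\subseteq N_1\cup N_2$, with $N_1$ countable and $N_2$ well-founded.

Suppose that $F_0$ is an irreducible closed set without a greatest element. Then $N_2\cap F_0$ is dense in $F_0$. Indeed, a nonempty relatively open $X\subseteq F_0$ missing $N_2$ would have $N(X)\subseteq N_1$. By Proposition~\ref{prop:countable}, $X$ would have a greatest element, and so would $F_0$.

By Theorem~\ref{thm:dense}, some $n_0\in N_2\cap F_0$ is not a Baire point. Thus $\dn n_0$ contains an irreducible closed set $F_1$ without a greatest element. In particular $n_0\notin F_1$, so every point of $F_1$ is strictly below $n_0$. Repeating the argument with $F_1$ and continuing, we obtain $n_0>n_1>n_2>\cdots$ in $N_2$, a contradiction.
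\end{proof}

The hypothesis is strictly weaker than meet-continuity. For instance, two disjoint copies of $\omega$ with a common top and bottom adjoined form a locally compact lattice in which $N(P)$ is countably infinite. By the counterexample in \cite{he2}, some restriction on $N(P)$ is unavoidable.

\section{Every coherent core-compact dcpo is Scott sober}\label{sec:coherent}

Under meet-continuity, He and Zhang obtained a triangular array and took infima of its columns (\cite[Theorem~3.2]{hz}). Proposition~\ref{prop:array} makes this step available in any core-compact dcpo, and Theorem~\ref{thm:criterion} completes the argument.

\begin{theorem}\label{thm:inf}
Let $P$ be a core-compact dcpo in which every decreasing sequence with a lower bound has an infimum. Then $\Sigma P$ is sober.
\end{theorem}

\begin{proof}
The hypotheses pass to closed subsets. By Theorem~\ref{thm:criterion}, it suffices to assume that $P$ is irreducible and to prove that it is a Baire space. Let $(O_j)$ be a sequence of nonempty open sets. Apply Proposition~\ref{prop:array} with $D=P$ and $Q_j=O_j$.

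Fix $j$. By (A2), the sequence $(c_j^k)_{k\ge j}$ decreases, and its terms with $k>j$ lie in $U_j^{j+1}\ll U_j^j$. By Lemma~\ref{lem:sub}, some point of $U_j^j$ is below infinitely many terms, hence below all of them. Thus $d_j=\bigwedge_{k\ge j}c_j^k$ exists and belongs to $U_j^j$. By (A1),
\[
d_j\in\dn c_j^j\cap U_j^j=H_j^j\subseteq O_j.
\]
For every $k\ge j+1$, condition (A3) gives $d_j\le c_j^{k+1}\le c_{j+1}^k$. Hence $d_j\le d_{j+1}$. The supremum $\bigvee_jd_j$ therefore exists and lies in every $O_j$.
\end{proof}

\begin{corollary}\label{cor:classes}
A core-compact dcpo $P$ is Scott sober, and hence locally compact, in each of the following cases.
\begin{enumerate}
\item The set $\up a\cap\up b$ is compact for all $a,b\in P$. In particular, this holds if $\Sigma P$ is coherent.
\item Every principal ideal of $P$ is a complete lattice.
\item $P$ is well-founded.
\end{enumerate}
\end{corollary}

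\begin{proof}
Let $(x_k)$ be a decreasing sequence whose set of lower bounds $L=\bigcap_k\dn x_k$ is nonempty. By Theorem~\ref{thm:inf}, it suffices to find a greatest element of $L$.

In case (1) we argue as in \cite[Theorem~3.2, Claim~1]{hz}. For $a,b\in L$, the compact set $\up a\cap\up b$ meets each $\dn x_k$, so it meets $L$. Thus $L$ is directed. Being closed, it contains its supremum. In case (2), take the infimum of the sequence in $\dn x_0$. In case (3), the sequence is eventually constant.
\end{proof}

For example, every dcpo with a Noetherian Scott space is Scott sober, since such a space is both core-compact and coherent. The results also constrain all counterexamples. A non-sober core-compact dcpo, including those of Chen and He, has a non-sober principal ideal and contains a decreasing sequence that is bounded below but has no infimum.

One natural case is not decided here. We do not know whether every first countable locally compact dcpo is Scott sober. By Theorem~\ref{thm:criterion}, it would be enough to consider dcpos with a greatest element.

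\end{document}
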